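\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\title[Prescribed Steklov eigenvalues of warped products]{Prescribed Steklov eigenvalues and optimal $L^p$ bounds for warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study warped products $\Omega\times_h\Sigma$ with a fixed base of dimension $d\ge2$, a fixed fiber of dimension $n$, and $h=1$ on $\partial\Omega$. Their Steklov eigenvalues are known to be bounded if $n=2$ and unbounded otherwise. We prove that for $n\ne2$ any finite number of them can be prescribed exactly, with arbitrary multiplicities if $d\ge3$ and with distinct values if $d=2$. For $n=2$ the same holds below the optimal bound for $\sigma_1$. We also compute the supremum of each eigenvalue under an $L^p$ constraint on $h$ for every $p<n$. For $p\ge n\ge2$ the known upper bound can be lowered, and we find the sharp second-order term.
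\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, the base $(\Omega,g_\Omega)$ is a compact connected Riemannian manifold of dimension $d\ge2$ with non-empty smooth boundary. The fiber $(\Sigma,g_\Sigma)$ is closed and connected, has dimension $n\ge1$, and has Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. A smooth function $h>0$ on $\Omega$ determines the warped product
\[
M_h=\Omega\times_h\Sigma=(\Omega\times\Sigma,\;g_\Omega+h^2g_\Sigma).
\]
We write $0=\sigma_0(M_h)<\sigma_1(M_h)\le\cdots$ for the eigenvalues of the Steklov problem
\[
\Delta u=0\ \text{ in }M_h,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial M_h .
\]
Let $\cH$ be the set of smooth positive functions with $h=1$ on $\partial\Omega$. The manifolds $M_h$ with $h\in\cH$ all have the same boundary metric. Put
\[
\rho=\frac{|\Omega|}{|\partial\Omega|},\qquad
\beta(h)=\frac1{|\partial\Omega|}\int_\Omega h^{n-2}\,dV .
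\]

Large Steklov eigenvalues on manifolds with a fixed boundary were constructed in \cite{CEG,GP}. For warped products, Brisson, Colbois, Girouard and Gittins \cite[Theorems 1.1 and 1.2]{BCGG} proved that
\begin{equation}\label{known1}
\sigma_k(M_h)<\lambda_k\,\beta(h)\qquad(h\in\cH,\ k\ge1),
\end{equation}
and established the cases $n\ge2$ of the formula
\begin{equation}\label{known2}
\sup_{h\in\cH}\sigma_k(M_h)=
\begin{cases}\lambda_k\rho&\text{if }n=2,\\ +\infty&\text{if }n\ne2.\end{cases}
\end{equation}
The case $n=1$ was recently settled by the same authors together with Lagac\'e-Taylor \cite[Corollary 1.6]{BCGGL}, using homogenisation. These two papers are the closest to ours. They also determine the supremum under a pointwise constraint $h\le R$ with $R\ge1$: it is $R^n\sigma_k(M_R)$ if $n\ge2$, and $R\,\sigma_k(\Omega)$ if $n=1$.

Formula \eqref{known2} says how large one eigenvalue can be. Here we ask which lists $(\sigma_1,\dots,\sigma_k)$ actually occur. Call a list $0<s_1\le\dots\le s_k$ \emph{allowed} if $d\ge3$, or if $d=2$ and its entries are distinct.

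\begin{theorem}\label{thm:prescribe}
Let $s_1,\dots,s_k$ be an allowed list. If $n=2$, assume that $s_k<\lambda_1\rho$. Then there is $h\in\cH$ such that
\[
\sigma_i(M_h)=s_i\qquad\text{for }i=1,\dots,k.
\]
\end{theorem}

Thus for $n\neq2$ and $d\ge3$, positivity and ordering are the only restrictions on the first $k$ non-zero eigenvalues. For $n=2$, the threshold $\lambda_1\rho$ cannot be raised, by \eqref{known1}.

The prescription of finitely many eigenvalues goes back to Colin de Verdi\`ere \cite{CdV}, and we use his strategy of approximating a weighted graph whose spectrum is stable. Jammes \cite{Ja} prescribed Steklov eigenvalues within a conformal class. In Theorem \ref{thm:prescribe} the base, the fiber and the boundary metric are all fixed, and only one function on the base varies.

\subsection{Main results}
Let $\cB$ be the set of measurable functions $h>0$ on $\Omega$ such that $h$ and $1/h$ are bounded. We use the mean value $\av f=|\Omega|^{-1}\int_\Omega f\,dV$ and the normalised quantities $\|f\|_p=\av{|f|^p}^{1/p}$ for $p>0$. Our main theorem says that \eqref{known1} is saturated near \emph{every} warping function, and that the spectrum below $\lambda_1\beta$ can be chosen freely there.

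\begin{theorem}\label{thm:main}
Let $n\ge1$ and $h_0\in\cB$.
\begin{enumerate}
\item[(i)] There are $h_j\in\cH$ such that $\|h_j-h_0\|_p\to0$ for all $0<p<n$ and
\[
\lim_{j\to\infty}\sigma_k(M_{h_j})=\lambda_k\,\beta(h_0)\qquad\text{for all }k\ge1.
\]
\item[(ii)] Let $s_1,\dots,s_k$ be an allowed list with $s_k<\lambda_1\beta(h_0)$. For all $0<p<n$ and $\eps>0$ there is $h\in\cH$ such that $\|h-h_0\|_p<\eps$ and $\sigma_i(M_h)=s_i$ for $i=1,\dots,k$.
\end{enumerate}
\end{theorem}

A constant $h_0=b$ has $\beta(h_0)=\rho\, b^{n-2}$. Hence (ii) implies Theorem \ref{thm:prescribe}, while (i) and \eqref{known1} give all cases of \eqref{known2}.

Theorem \ref{thm:main} also allows us to replace the pointwise constraint by an integral one. For $p,R\in(0,\infty)$ and $k\geq1$, let
\[
S_k(p,R)=\sup\{\sigma_k(M_h):h\in\cH,\ \|h\|_p\le R\}.
\]
When $0\le n-2\le p$, H\"older's inequality and \eqref{known1} give
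\begin{equation}\label{holder}
S_k(p,R)\le\lambda_k\rho R^{n-2}.
\end{equation}
This bound is due to \cite{BCGG}, whose results show that it is asymptotically sharp as $R\to\infty$. For $1\le p<n-2$, it is proved in \cite[Theorem 1.9]{BCGG} and \cite[Theorem 1.12]{BCGGL} that $S_k(p,R)=+\infty$ provided that $\partial\Omega$ is connected. It is conjectured in \cite{BCGG} that connectedness is unnecessary when $d\ge2$. The next result proves this conjecture, and shows that \eqref{holder} is an equality for every $R$ when $p<n$.

\begin{coro}\label{coro:Lp}
Let $0<p<n$, $R>0$ and $k\ge1$. Then
\[
S_k(p,R)=
\begin{cases}
\lambda_k\rho R^{n-2}&\text{if }p\ge|n-2|,\\
+\infty&\text{if }p<|n-2|.
\end{cases}
\]
Moreover, every allowed list with $s_k<S_1(p,R)$ is the list of the first $k$ non-zero eigenvalues of $M_h$ for some $h\in\cH$ with $\|h\|_p\le R$.
\end{coro}

Since $|M_h|=|\Omega||\Sigma|\,\|h\|_n^n$, the exponent $p=n$ corresponds to a volume constraint. From this exponent on, \eqref{holder} is never an equality. To measure the gap, define for $2\le q\le\infty$
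\[
\omega_q=\sup\Big\{\av f-\frac1{|\partial\Omega|}\int_{\partial\Omega}f\,dA\;:\;f\in H^1(\Omega),\ \|df\|_q\le1\Big\}\in(0,\infty).
\]
By Kantorovich--Rubinstein duality, $\omega_\infty$ is the $1$-Wasserstein distance between the normalised measures of $\Omega$ and of $\partial\Omega$. Let $K_\Omega$ be the best constant in the Poincar\'e inequality $\av{f^2}\le K_\Omega\av{|df|^2}$ for functions with $\int_{\partial\Omega}f\,dA=0$.

\begin{theorem}\label{thm:critical}
Let $2\le n\le p<\infty$ and $k\ge1$. Put $q=2$ if $n\ge3$, and $\frac1q=\frac12-\frac1p$ if $n=2$. Then $S_k(p,R)<\lambda_k\rho R^{n-2}$ for every $R>0$, and
\begin{equation}\label{twoterm}
S_k(p,R)=\lambda_k\rho R^{n-2}\Big(1-\frac{\lambda_k\,\omega_q^2}{R^2}+o(R^{-2})\Big)\qquad\text{as }R\to\infty.
\end{equation}
If $n=2$, then every $h\in\cH$ satisfies
\begin{equation}\label{stab}
\sigma_k(M_h)\le\lambda_k\rho\Big(1-\frac{\lambda_k\,\omega_q^2}{\|h\|_p^2+\lambda_kK_\Omega}\Big),
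\end{equation}
and $\omega_q$ cannot be replaced by a larger constant.
\end{theorem}

\begin{rem}
For $n=2$, the stability theorem \cite[Theorem 1.4]{BCGG} shows that $\sigma_k(M_{h_j})\to\lambda_k\rho$ forces the $L^2$ norm of $h_j$ to blow up on every subdomain. Theorem \ref{thm:critical} gives the optimal rate on the whole of $\Omega$, with its exact constant. Theorem \ref{thm:main} shows that the exponent $2$ is optimal, since one can have $h_j\to1$ in $L^p$ for all $p<2$.
\end{rem}

\subsection{Remaining cases}
For $n=1$ and $p\ge1$ we only show that $S_k(p,R)$ is finite (Remark \ref{rem:finite}). Together with the results above, this proves that $S_k(p,R)<\infty$ if and only if $p\ge|n-2|$. We do not have a closed formula for $S_k(p,R)$ when $p\ge n$. We also do not prescribe multiple eigenvalues when $d=2$, or eigenvalues above $\lambda_1\rho$ when $n=2$. The assumption $d\ge2$ is needed: over an interval, $\sigma_1$ is bounded under any $L^p$ constraint with $p\ge1$ \cite[Theorem 1.13]{BCGGL}.

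\section*{Plan of the paper}
Section \ref{sec:prelim} extends the separated problems to measurable warping functions. It also contains our main tool, Proposition \ref{prop:layers}, which forces functions of bounded energy to become constant on a chosen open set, at no cost in $L^p$ for $p<n$. Theorem \ref{thm:main}, Corollary \ref{coro:Lp} and Theorem \ref{thm:critical} are proved in Section \ref{sec:proofs}.

\section{Preliminary material}\label{sec:prelim}

The norm and inner product of $L^2(\partial\Omega)$ are written $\|\cdot\|_\partial$ and $(\cdot,\cdot)_\partial$, and $\Omega^\circ$ is the interior of $\Omega$. The letter $K$ denotes constants that may change from line to line.

\subsection{Separation of variables}
For $h\in\cB$, $\lambda\ge0$ and $a\in H^1(\Omega)$, put
\[
Q_{\lambda,h}(a)=\int_\Omega\big(h^n|da|^2+\lambda h^{n-2}a^2\big)\,dV .
\]
For $l\ge0$ let
\[
\tau_{\lambda,l}(h)=\min_{\substack{E\subset H^1(\Omega)\\ \dim E=l+1}}\ \sup_{a\in E\setminus\{0\}}\frac{Q_{\lambda,h}(a)}{\|a\|_\partial^2}.
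\]
Note that the denominator does not involve $h$. Let $\tau_0(h)\le\tau_1(h)\le\cdots$ be the numbers $\tau_{\lambda_j,l}(h)$, $j,l\ge0$, arranged in increasing order with multiplicity. Separation of variables \cite[Proposition 2.1]{BCGG} states that
\[
\sigma_k(M_h)=\tau_k(h)\qquad\text{for all }h\in\cH\text{ and }k\ge0.
\]
Since $\tau_{\lambda,l}$ is non-decreasing in both indices, $\tau_k$ is determined by the entries with $j,l\le k$, and
\begin{equation}\label{sandwich}
\min\{\tau_{\lambda_k,0}(h),\tau_{0,1}(h)\}\le\tau_k(h)\le\min\{\tau_{\lambda_k,0}(h),\tau_{0,k}(h)\}.
\end{equation}

\subsection{Convergence of boundary operators}
Let $G\subset\Omega^\circ$ be an open set with finitely many components, possibly empty. Let $V_G\subset H^1(\Omega)$ be the closed subspace of functions that are constant on each component of $G$. Give it the equivalent Hilbert norm $(Q_{\lambda,h}(a)+\|a\|_\partial^2)^{1/2}$. The trace $J:V_G\to L^2(\partial\Omega)$ is compact, so $T^G_{\lambda,h}=JJ^*$ is a compact self-adjoint operator on $L^2(\partial\Omega)$. It satisfies $0\le T^G_{\lambda,h}\le1$ and
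\begin{equation}\label{defT}
(T^G_{\lambda,h}\phi,\phi)_\partial=\max_{a\in V_G}\big\{2(\phi,a)_\partial-\|a\|_\partial^2-Q_{\lambda,h}(a)\big\}.
\end{equation}
The maximiser $a=J^*\phi$ obeys $\|a\|_\partial^2+Q_{\lambda,h}(a)\le\|\phi\|_\partial^2$.

We write $T_{\lambda,h}$ when $G=\emptyset$. The eigenvalues of this operator are $(1+\tau_{\lambda,l}(h))^{-1}$, $l\ge0$. If $|\log h-\log h'|\le\eta$, then the corresponding squared norms differ by a factor of at most $e^{n\eta}$, because $|n-2|\le n$. Hence
\begin{equation}\label{lipschitz}
\|T_{\lambda,h}-T_{\lambda,h'}\|\le e^{n\eta}-1 .
\end{equation}

The following lemma is a standard argument from the theory of Mosco convergence \cite{Mo}.

\begin{lemma}\label{lem:conv}
Let $h_j,h\in\cB$, where $h_j\to h$ in measure and the $h_j$ have a common positive lower bound. Fix $\lambda\ge0$ and assume that:
\begin{enumerate}
\item[(a)] if, along a subsequence, $a_j\rightharpoonup a$ in $H^1(\Omega)$ and $Q_{\lambda,h_j}(a_j)$ is bounded, then $a\in V_G$;
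\item[(b)] $Q_{\lambda,h_j}(a)\to Q_{\lambda,h}(a)$ for every $a\in V_G$.
\end{enumerate}
Then $T_{\lambda,h_j}\to T^G_{\lambda,h}$ in operator norm.
\end{lemma}

\begin{proof}
Call these operators $T_j$ and $T$. If the conclusion fails, then along a subsequence there are unit vectors $\phi_j\rightharpoonup\phi$ for which $((T_j-T)\phi_j,\phi_j)_\partial$ stays away from $0$. By compactness, $(T\phi_j,\phi_j)_\partial\to(T\phi,\phi)_\partial$. Using the maximiser for $T$ and $\phi$ as a competitor in \eqref{defT}, we get from (b) that
\[
\liminf\,(T_j\phi_j,\phi_j)_\partial\ge(T\phi,\phi)_\partial.
\]

The maximisers $a_j$ for $T_j$ and $\phi_j$ are bounded in $H^1(\Omega)$. Along a further subsequence, $a_j\rightharpoonup a$, the traces converge strongly, and $a\in V_G$ by (a). The weights $\min\{h_j^n,h^n\}^{1/2}$ converge boundedly in measure to $h^{n/2}$, so their products with $da_j$ converge weakly in $L^2$ to $h^{n/2}da$. The zeroth-order term is treated in the same way. Therefore $Q_{\lambda,h}(a)\le\liminf Q_{\lambda,h_j}(a_j)$. This gives $\limsup\,(T_j\phi_j,\phi_j)_\partial\le(T\phi,\phi)_\partial$, a contradiction.
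\end{proof}

With $G=\emptyset$, dominated convergence gives the following consequence.

\begin{lemma}\label{lem:smooth}
If the functions $\log h_j$ are uniformly bounded and $h_j\to h$ in measure, then $T_{\lambda,h_j}\to T_{\lambda,h}$ in norm for every $\lambda\ge0$. In particular, $\tau_k(h_j)\to\tau_k(h)$ for every $k$.
\end{lemma}

For any $h\in\cB$, we can approximate $\log h$ boundedly in measure by functions in $C_c^\infty(\Omega^\circ)$. So $h$ is a limit of elements of $\cH$, both in the sense of Lemma \ref{lem:smooth} and in every $L^p$ with $p<\infty$. Applying this to $\theta h$ and letting $\theta\uparrow1$, we obtain
\begin{equation}\label{relax}
S_k(p,R)=\sup\{\tau_k(h):h\in\cB,\ \|h\|_p\le R\}.
\end{equation}

\subsection{Thin layers}
Grids of thin conducting walls are classical in homogenisation \cite{CSP}. We use walls of total volume about $1/j$, on which the conductivity $h^n$ is slightly larger than $j$.

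\begin{proposition}\label{prop:layers}
There are sets $E_j\subset\Omega$, $j\ge2$, with the following property. Let $h\in\cB$, let $G$ be as above, and put
\[
h_j=(j\log j)^{1/n}\ \text{ on }E_j\cap G,\qquad h_j=h\ \text{ elsewhere}.
\]
Then $\|h_j-h\|_p\to0$ for all $0<p<n$, and $T_{\lambda,h_j}\to T^G_{\lambda,h}$ in norm for all $\lambda\ge0$.
\end{proposition}

\begin{proof}
Cover $\Omega$ by finitely many bounded coordinate charts in which $g_\Omega$ is uniformly comparable to the Euclidean metric. Let
\[
I_j=\bigcup_{m\in\mathbb Z}\Big[\frac mj,\frac mj+\frac1{j^2}\Big],
\]
and let $E_j$ be the set of points that have, in at least one chart, at least one coordinate in $I_j$. Then $|E_j|\le K/j$. It follows that $h_j\to h$ in $L^p$ for $p<n$ and that $h_j^{n-2}\to h^{n-2}$ in $L^1$. A function in $V_G$ is bounded on $G$ and has zero gradient there. Hence condition (b) of Lemma \ref{lem:conv} holds.

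To check (a), suppose that $a_j\rightharpoonup a$ with bounded energy, so that
\[
\int_{E_j\cap G}|da_j|^2\,dV\le\frac K{j\log j}.
\]
The function $\chi_j=j\mathbf 1_{I_j}$ has period $1/j$ and mean $1$. Thus $\chi_j=1+\psi_j'$, where $\psi_j$ is Lipschitz and $|\psi_j|\le1/j$. Let $\varphi$ be smooth and compactly supported in the intersection of $G$ with one chart. Given a coordinate $x_i$, choose another coordinate $x_m$; this is possible because $d\ge2$. Integrating by parts first in $x_i$ and then in $x_m$ gives
\[
\int\chi_j(x_m)\,\varphi\,\partial_ia_j\,dx
=-\int a_j\,\partial_i\varphi\,dx+\int\psi_j(x_m)\,\partial_m(a_j\partial_i\varphi)\,dx .
\]
By Cauchy--Schwarz, the left side has absolute value at most
\[
Kj\,|E_j|^{1/2}(j\log j)^{-1/2}\le K(\log j)^{-1/2}.
\]
The last integral on the right is $O(1/j)$. Hence $\int a\,\partial_i\varphi\,dx=0$ for all $i$ and $\varphi$. So $da=0$ on $G$, that is, $a\in V_G$.
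\end{proof}

\subsection{A dual formula for $\omega_q$}
Let $\cY$ be the set of $L^2$ vector fields $Y$ such that
\[
\av{Y\cdot\nabla f}=\av f-\frac1{|\partial\Omega|}\int_{\partial\Omega}f\,dA\qquad\text{for all }f\in H^1(\Omega).
\]

\begin{lemma}\label{lem:dual}
If $2\le q\le\infty$ and $\frac1q+\frac1{q'}=1$, then $\omega_q=\inf_{Y\in\cY}\|Y\|_{q'}$.
\end{lemma}

\begin{proof}
By the Poincar\'e and trace inequalities, the gradients of $H^1$ functions form a closed subspace $W$ of the $L^2$ vector fields, and the right side above defines a bounded functional on $W$. Thus $\cY=Y_0+W^\perp$ for some $Y_0$. By the Hahn--Banach theorem, the $L^{q'}$ distance from $Y_0$ to $W^\perp$ is the supremum of $\av{Y_0\cdot F}$ over the fields $F$ with $\|F\|_q\le1$ that annihilate $W^\perp$. Since $L^q\subset L^2$, these are exactly the fields $\nabla f$ with $\|df\|_q\le1$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

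\subsection{Proof of Theorem \ref{thm:main}}
For part (i) we place thin layers in all of $\Omega$. For part (ii) we place them in $k+1$ separate regions, which then behave like the vertices of a graph.

\begin{proof}[Proof of part (i)]
Apply Proposition \ref{prop:layers} to $h_0$ with $G=\Omega^\circ$. Then $V_G$ consists of the constants, so $T^G_{\lambda,h_0}$ has rank one, with non-zero eigenvalue $(1+\lambda\beta(h_0))^{-1}$. The resulting functions $h_j\in\cB$ therefore satisfy
\[
\tau_{\lambda,0}(h_j)\to\lambda\beta(h_0)\quad\text{for all }\lambda\ge0,\qquad \tau_{0,1}(h_j)\to\infty .
\]
By \eqref{sandwich}, $\tau_k(h_j)\to\lambda_k\beta(h_0)$ for every $k$. By Lemma \ref{lem:smooth}, there are $\tilde h_j\in\cH$ with $\|\tilde h_j-h_j\|_n\le1/j$ and $|\tau_k(\tilde h_j)-\tau_k(h_j)|\le1/j$ for $k\le j$. This is the required sequence.
\end{proof}

\begin{proof}[Proof of part (ii)]
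Fix $s'$ with $s_k<s'<\lambda_1\beta(h_0)$. We use a graph with vertices $0,\dots,k$. If $d=2$, it is the star with edges $\{0,i\}$. If $d\ge3$, it is the complete graph.

\smallskip\noindent
\textbf{Step 1: placing the graph in $\Omega$.}
Using boundary charts, choose small disjoint smoothly embedded copies $Z_1,\dots,Z_k\subset\Omega$ of the cylinder
\[
\{(y,z)\in\R^{d-1}\times\R:\ |y|\le1,\ 0\le z\le1\},
\]
each meeting $\partial\Omega$ exactly in its base $\{z=0\}$. To the edge $\{0,i\}$ we assign the tube $B_{0i}=\{|y|\le\frac14,\ \frac12\le z\le1\}\subset Z_i$.

If $d\ge3$ and $1\le i<j\le k$, join the annuli $\{\frac14<|y|<\frac12,\ z=\frac12\}$ of $Z_i$ and $Z_j$ by a smooth embedded arc in $\Omega^\circ$. We require that it meets the cylinders only in its two end segments, which are vertical and run from $z=\frac12$ to $z=1$. As $d\ge3$, these arcs can be taken pairwise disjoint. Let $B_{ij}$ be a thin closed tube around the arc, with its ends in the two annuli. Let $B'_{ij}$ be a slightly wider tube of the same kind. We take the $B'_{ij}$ disjoint from each other and from the tubes $B_{0l}$. Put
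\[
G_0=\Omega^\circ\setminus\Big(\bigcup Z_i\cup\bigcup B'_{ij}\Big),
\]
where the second union is empty if $d=2$. This open set is connected: removing the small boundary cylinders does not disconnect $\Omega^\circ$, and the arcs have codimension at least two. We take the cylinders and tubes so small that
\begin{equation}\label{smallcells}
\lambda_1\int_{G_0}h_0^{n-2}\,dV\ge s'|\partial\Omega|,\qquad
(1+\sup h_0)\,\|\mathbf 1_{\Omega\setminus G_0}\|_p\le\frac\eps2 .
\end{equation}
For each edge $e$, let $\kappa_e>0$ be the infimum of $\int_{B_e}|du|^2\,dV$ over the $H^1$ functions on $B_e$ with trace $0$ on one end and $1$ on the other. Smooth functions that are constant near each end are dense in this class.

Next we narrow the bases of the cylinders. Let $\zeta:[0,1]\to(0,1]$ be smooth, with $\zeta=1$ on $[\frac14,1]$. Replace each $Z_i$ by its image under $(y,z)\mapsto(\zeta(z)y,z)$, and transport the coordinates by this map. The tubes do not change. The set $G_0$ grows and stays connected, so \eqref{smallcells} persists. Put
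\[
P_i=Z_i\cap\partial\Omega\quad(i\ge1),\qquad P_0=\partial\Omega\setminus\bigcup_{i\ge1}P_i,\qquad m_i=|P_i|.
\]
Then $m_1,\dots,m_k\to0$ as $\zeta(0)\to0$. For $0<t<\frac14$ and $i\ge1$, define subsets of $Z_i$ by
\[
G_i=\{|y|<1-t,\ 0<z<\tfrac12\},\qquad A_i=\{1-t\le|y|\le1,\ 0\le z\le t\},
\]
and let $G=G_0\cup\dots\cup G_k$. The closures of the $G_i$ are disjoint. For each edge $\{i,j\}$, the tube $B_{ij}$ meets $\overline G$ exactly in its two ends, which lie in $\partial G_i$ and $\partial G_j$.

For $i\ge1$, the set $G_i$ contains $\{|y|<\frac34,\ \frac14<z<\frac12\}$, which depends on neither $\zeta$ nor $t$. Hence, if $\zeta(0)$ is small, then for every $t$
\begin{equation}\label{absorb}
\lambda_1\int_{G_i}h_0^{n-2}\,dV\ge s'm_i\qquad(0\le i\le k).
\end{equation}

\smallskip\noindent
\textbf{Step 2: the weights of the graph.}
Identify $x\in\R^{k+1}$ with $\sum x_i\mathbf 1_{P_i}\in L^2(\partial\Omega)$. Let $X$ be the space of these functions, and let $X_0\subset X$ be the subspace with mean zero. For edge weights $c=(c_e)$ put
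\[
q_c(x)=\sum_{e=\{i,j\}}c_e(x_i-x_j)^2,
\]
and let $L_c$ be the self-adjoint operator on $X_0$ associated with $q_c$. We now define a compact set $\cC$ of positive weights.

\emph{Case $d=2$.} Choose $0<r\le\frac12$ so that the intervals $[s_i-r,s_i+r]$ are disjoint and contained in $(0,\infty)$. Let $\cC$ consist of the weights $c_{0i}=m_i\xi_i$ with $|\xi_i-s_i|\le r$. For $x\in X_0$, put $v_i=x_i-x_0$. Then
\[
q_c(x)=\sum_{i\ge1}\xi_im_iv_i^2,\qquad
\|x\|_\partial^2=\sum_{i\ge1}m_iv_i^2-\frac1{|\partial\Omega|}\Big(\sum_{i\ge1}m_iv_i\Big)^2 .
\]
Let $\mu=(m_1+\dots+m_k)/|\partial\Omega|$. By Cauchy--Schwarz and the min-max principle, the $i$-th eigenvalue of $L_c$ lies in $[\xi_i,\xi_i/(1-\mu)]$. We take $\zeta(0)$ so small that it is within $r/2$ of $\xi_i$ for all $c\in\cC$.

\emph{Case $d\ge3$.} Put $N_l=m_0+\dots+m_l$. Define $\theta_1\ge\dots\ge\theta_k>0$ by
\[
N_k\theta_k=s_1,\qquad N_l(\theta_l-\theta_{l+1})=s_{k+1-l}-s_{k-l}\quad(1\le l<k),
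\]
and set $c^*_{ij}=m_im_j\theta_j$ for $0\le i<j\le k$. Then
\[
(L_{c^*}x)_i=\sum_{j\ne i}m_j\,\theta_{\max\{i,j\}}(x_i-x_j).
\]
For $1\le l\le k$, consider the vector with $x_i=1$ for $i<l$, $x_l=-N_{l-1}/m_l$, and $x_i=0$ for $i>l$. Substitution shows that it is an eigenvector, with eigenvalue
\[
N_l\theta_l+\sum_{j>l}m_j\theta_j=s_{k+1-l}.
\]
So $L_{c^*}$ has eigenvalues $s_1,\dots,s_k$. The linear map $c\mapsto L_c$ is injective. Its domain and the space of self-adjoint operators on $X_0$ both have dimension $k(k+1)/2$, so it is an isomorphism. Let
\[
\cC=\{c:\|L_c-L_{c^*}\|\le r\},
\]
where $0<r\le1$ is so small that all these weights are positive.

In both cases $\|L_c\|\le s_k+1$ on $\cC$. For an edge $\{i,j\}$ with $i<j$, this gives $c_{ij}\le q_c(\mathbf 1_{P_j})\le(s_k+1)m_j$. We may therefore fix $\zeta$ so that, in addition to the previous requirements, $c_e\le\kappa_e$ for all $e$ and all $c\in\cC$.

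\smallskip\noindent
\textbf{Step 3: comparison with the graph.}
For $c\in\cC$ and $0<\delta<1$, define $h_c\in\cB$ by
\[
h_c^n=\begin{cases}
h_0^n&\text{on }G,\\
c_e/\kappa_e&\text{on }B_e,\\
t^{1/2}&\text{on }A_1\cup\dots\cup A_k,\\
\delta&\text{elsewhere.}
\end{cases}
\]
Since $h_c\le1$ outside $G$, \eqref{smallcells} gives $\|h_c-h_0\|_p\le\eps/2$. Let $0<\eta<1$. In the rest of the proof, $K$ is independent of $c$, $t$, $\delta$ and $\eta$.

Let $a\in V_G$ take the value $x_i$ on $G_i$. We claim that
\begin{equation}\label{lower}
q_c(x)\le Q_{0,h_c}(a),\qquad \|a-x\|_\partial^2\le Kt^{1/2}Q_{0,h_c}(a).
\end{equation}
The first inequality follows from the definition of $\kappa_e$. For the second, note that $a-x$ vanishes on $\partial\Omega$ outside the bases of the sets $A_i$. Each $A_i$ is bi-Lipschitz to $\mathbb S^{d-2}\times[0,t]^2$, uniformly in $t$, and $a-x_i$ vanishes on its side $\{|y|=1-t\}$. The trace and Poincar\'e inequalities on the square $[0,t]^2$ give, by scaling,
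\[
\int_{A_i\cap\partial\Omega}(a-x_i)^2\,dA\le Kt\int_{A_i}|da|^2\,dV .
\]
Since $h_c^n=t^{1/2}$ on $A_i$, the claim follows.

Conversely, let $x\in X$. For each edge $e=\{i,j\}$ with $i<j$, fix a smooth function $u_e$ on $B_e$ with $\int_{B_e}|du_e|^2\,dV\le(1+\eta)\kappa_e$, equal to $0$ near the end at $G_i$ and to $1$ near the end at $G_j$. Put
\[
a_x=\begin{cases}
x_i&\text{on }\overline{G_i},\\
x_i+(x_j-x_i)u_e&\text{on }B_e,\\
x_0+(x_i-x_0)(1-|y|)/t&\text{on }A_i.
\end{cases}
\]
These formulas agree on overlaps. They define a locally Lipschitz, hence Lipschitz, function on a compact set, and this function depends linearly on $x$. Extend it to $\Omega$ with the same Lipschitz constant. Then $a_x\in V_G$. As $|A_i|\le Kt^2$,
\begin{equation}\label{upper}
Q_{0,h_c}(a_x)\le(1+\eta)q_c(x)+\big(Kt^{1/2}+\delta K_{t,\eta}\big)\|x\|_\partial^2,
\end{equation}
where $K_{t,\eta}$ does not depend on $c$ or $\delta$. Choose $t$ with $t^{1/4}\le\eta$, and then $\delta$ with $\delta K_{t,\eta}\le\eta$.

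Let $\Gamma_c$ be the operator on $L^2(\partial\Omega)$ that equals $1$ on the constants, $(1+L_c)^{-1}$ on $X_0$, and $0$ on $X^\perp$. Then
\[
(\Gamma_c\phi,\phi)_\partial=\max_{x\in X}\big\{2(\phi,x)_\partial-\|x\|_\partial^2-q_c(x)\big\}.
\]
Let $\|\phi\|_\partial=1$. The maximisers here and in \eqref{defT} have boundary norm and energy at most $1$. By \eqref{lower}, passing from the maximiser $a$ for $T^G_{0,h_c}$ to its values $x$ lowers the expression being maximised by at most $K\eta$. By \eqref{upper} and \eqref{lower}, the same is true when we pass from the maximiser $x$ for $\Gamma_c$ to $a_x$. Hence
\begin{equation}\label{close}
\|T^G_{0,h_c}-\Gamma_c\|\le K\eta .
\end{equation}

We also need to control the non-constant modes of the fiber. By \eqref{absorb}, every $a\in V_G$ satisfies $Q_{\lambda_1,h_c}(a)\ge Q_{0,h_c}(a)+s'\|x\|_\partial^2$. By \eqref{lower} and Cauchy--Schwarz,
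\[
\|a\|_\partial^2\le\big(\|x\|_\partial+K\eta\,Q_{0,h_c}(a)^{1/2}\big)^2\le\Big(\frac1{s'}+K^2\eta^2\Big)Q_{\lambda_1,h_c}(a).
\]
Since $s'>s_k$, for small $\eta$ we obtain
\begin{equation}\label{fibermodes}
\sup_{c\in\cC}\|T^G_{\lambda_1,h_c}\|<\frac1{1+s_k}.
\end{equation}

\smallskip\noindent
\textbf{Step 4: a smooth family.}
We can write $\log h_c=f_0+\sum_e(\log c_e)f_e$, where $f_e=\frac1n\mathbf 1_{B_e}$ and $f_0$ is bounded and independent of $c$. We make two successive approximations. First we insert the layers of Proposition \ref{prop:layers} in $G$, which changes only $f_0$. Then, with the layers fixed, we approximate $f_0$ and the $f_e$ boundedly in measure by functions in $C_c^\infty(\Omega^\circ)$, and apply Lemma \ref{lem:smooth}.

In each approximation, the operators for $\lambda=0$ and $\lambda=\lambda_1$ converge in norm for every $c$. By \eqref{lipschitz} they are equicontinuous in $c$, so the convergence is uniform on the compact set $\cC$. The warping functions also converge in $L^p$ uniformly in $c$, because the numbers $\log c_e$ are bounded. By \eqref{close} and \eqref{fibermodes}, we obtain functions $\tilde h_c\in\cH$ such that $\tilde T_c=T_{0,\tilde h_c}$ is norm continuous in $c$ and, for all $c\in\cC$,
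\begin{equation}\label{family}
\|\tilde h_c-h_0\|_p<\eps,\qquad\|\tilde T_c-\Gamma_c\|\le K\eta,\qquad\tau_{\lambda_1,0}(\tilde h_c)>s_k .
\end{equation}

\smallskip\noindent
\textbf{Step 5: exact eigenvalues.}
By \eqref{family}, every $\tau_{\lambda_j,l}(\tilde h_c)$ with $j\ge1$ exceeds $s_k$. It therefore suffices to find $c\in\cC$ with $\tau_{0,i}(\tilde h_c)=s_i$ for $1\le i\le k$. We use the stability argument of \cite{CdV}.

Suppose that $d=2$. If $\eta$ is small, \eqref{family} and Step 2 give $|\tau_{0,i}(\tilde h_c)-\xi_i|\le r$ for $1\le i\le k$. So the continuous map
\[
\xi\longmapsto\big(s_i+\xi_i-\tau_{0,i}(\tilde h_c)\big)_{i=1}^k
\]
sends the cube $\prod[s_i-r,s_i+r]$ into itself. Brouwer's theorem gives a fixed point, which is the required parameter.

Suppose that $d\ge3$. Both $\tilde T_c$ and $\Gamma_c$ fix the constants, and we restrict them to the functions of mean zero. There $\Gamma_c$ has range $X_0$, and its non-zero eigenvalues are at least $(s_k+2)^{-1}$. For small $\eta$, the $k$ largest eigenvalues of $\tilde T_c$ are thus separated from the rest of its spectrum, uniformly in $c$. By the contour integral formula, their spectral projection $\Pi_c$ is continuous in $c$ and satisfies $\|\Pi_c-\Pi\|\le K\eta$, where $\Pi$ is the orthogonal projection onto $X_0$. The map
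\[
U_c=\Pi_c\,(\Pi\,\Pi_c|_{X_0})^{-1/2}
\]
is an isometry from $X_0$ onto the range of $\Pi_c$, and is within $K\eta$ of the inclusion of $X_0$. Hence $\tilde L_c=(U_c^*\tilde T_cU_c)^{-1}-1$ is a self-adjoint operator on $X_0$ that depends continuously on $c$. Its eigenvalues are $\tau_{0,1}(\tilde h_c),\dots,\tau_{0,k}(\tilde h_c)$, and $\|\tilde L_c-L_c\|\le K\eta\le r$ for small $\eta$. The map
\[
L_c\longmapsto L_{c^*}+L_c-\tilde L_c
\]
therefore sends the closed ball of radius $r$ about $L_{c^*}$ continuously into itself. At a fixed point, $\tilde L_c=L_{c^*}$, and this operator has eigenvalues $s_1,\dots,s_k$.
\end{proof}

\subsection{Bounds in terms of $L^p$ norms}

\begin{proof}[Proof of Corollary \ref{coro:Lp}]
Let $\beta^*$ be the supremum of $\beta(h_0)$ over all $h_0\in\cB$ with $\|h_0\|_p<R$. Theorem \ref{thm:main}(i) gives $S_k(p,R)\ge\lambda_k\beta^*$. The opposite inequality follows from \eqref{known1} and the homogeneity of $\beta$. In particular $S_1(p,R)=\lambda_1\beta^*$, so the last assertion follows from Theorem \ref{thm:main}(ii).

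It remains to compute $\beta^*$. If $0\le n-2\le p$, H\"older's inequality and constant functions give $\beta^*=\rho R^{n-2}$. If $n=1$, small constants give $\beta^*=+\infty$. If $p<n-2$, take a set $F$ of small positive measure, and let $h_0=(\alpha/|F|)^{1/p}$ on $F$ and $h_0=R/2$ elsewhere. For a fixed small $\alpha>0$ we have $\|h_0\|_p<R$, while
\[
|\partial\Omega|\,\beta(h_0)\ge\alpha^{(n-2)/p}\,|F|^{1-(n-2)/p}\to\infty\qquad\text{as }|F|\to0.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:finite}
Fix $k+1$ smooth functions on $\Omega$ with linearly independent traces. Using their span as a trial space for $\tau_{0,k}$ in \eqref{sandwich} gives $\sigma_k(M_h)\le K\|h\|_n^n$ for all $h\in\cH$, with $K$ independent of $h$. So $S_k(p,R)$ is finite whenever $p\ge n$, including for $n=1$.
\end{rem}

In the next proof, the upper bounds use trial functions $1-tf$ as in \cite[Section 3.2]{BCGG}, except that $f$ only needs to have mean zero on $\partial\Omega$. The lower bound for $n=p=2$ follows the link between optimal conductors and optimal transport developed by Bouchitt\'e and Buttazzo \cite{BB}.

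\begin{proof}[Proof of Theorem \ref{thm:critical}]
Write $\lambda=\lambda_k$ and $\eps=\lambda/R^2$. By \eqref{relax}, we may work with $h=Rw$, where $w\in\cB$ and $\|w\|_p\le1$. If $\int_{\partial\Omega}f\,dA=0$, then $\|1-tf\|_\partial^2\ge|\partial\Omega|$ for all $t\in\R$. So \eqref{sandwich} gives
\begin{equation}\label{trial}
\frac{\tau_k(h)}{\lambda\rho R^{n-2}}\le\Big\langle\frac{t^2}\eps\,w^n|df|^2+w^{n-2}(1-tf)^2\Big\rangle .
\end{equation}

\smallskip\noindent
\textbf{Upper bound for $n=2$.}
Let $\|df\|_q\le1$. Then $\av{w^2|df|^2}\le1$ by H\"older's inequality, and $\av{f^2}\le K_\Omega$. The right side of \eqref{trial} is thus at most
\[
1-2t\av f+t^2(\eps^{-1}+K_\Omega).
\]
Optimising over $t$ and then over $f$ gives the bound $1-\omega_q^2/(\eps^{-1}+K_\Omega)$. This proves \eqref{stab}, the strict inequality, and the upper bound in \eqref{twoterm}.

\smallskip\noindent
\textbf{Upper bound for $n\ge3$.}
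Fix a smooth $f$ with $\int_{\partial\Omega}f\,dA=0$, $\|df\|_2\le1$ and $\av f>0$. When $t$ and $t^2/\eps$ are small, the function
\[
b=1-\frac n{n-2}\,\frac{t^2}\eps\,|df|^2
\]
is close to $1$. Young's inequality gives
\[
w^{n-2}(1-tf)^2\le\frac{n-2}n\,b\,w^n+\frac2n\,|1-tf|^n\,b^{-(n-2)/2}.
\]
Since $\av{w^n}\le1$, the right side of \eqref{trial} is at most
\[
\frac{n-2}n+\frac2n\big\langle|1-tf|^nb^{-(n-2)/2}\big\rangle
\le1-2t\av f+\frac{t^2}\eps+K\Big(t^2+\frac{t^4}{\eps^2}\Big),
\]
where $K$ depends only on $f$ and $n$. For fixed $R$, a small $t>0$ makes this less than $1$, uniformly in $w$. This proves the strict inequality. For large $R$, the choice $t=\eps\av f$ gives $1-\eps\av f^2+O(\eps^2)$. Smooth functions are dense in $H^1(\Omega)$, so $\av f$ can be taken arbitrarily close to $\omega_2$. The upper bound in \eqref{twoterm} follows.

\smallskip\noindent
\textbf{Lower bound.}
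Fix $Y\in\cY$ and $w\in\cB$ with $\|w\|_p\le1$, taking $w\equiv1$ if $n\ge3$. In all cases $w^{n-2}=1$. Put $\gamma=\av{|Y|^2w^{-n}}^{1/2}$.

Write $a\in H^1(\Omega)$ as $\alpha+f$, with $\alpha\in\R$ and $\int_{\partial\Omega}f\,dA=0$, and let $D=\av{w^n|df|^2}$. Then $|\av f|=|\av{Y\cdot\nabla f}|\le\gamma D^{1/2}$. Also $\|f\|_\partial^2\le K|\partial\Omega|D$, with $K$ depending on $w$ but not on $R$. For $K\eps<1$ we get
\begin{align*}
\frac{Q_{\lambda,Rw}(a)}{\lambda|\Omega|R^{n-2}}
&\ge\frac D\eps+\alpha^2-2|\alpha|\gamma D^{1/2}\\
&\ge\Big(1-\frac{\gamma^2\eps}{1-K\eps}\Big)\alpha^2+KD
\ \ge\ \Big(1-\frac{\gamma^2\eps}{1-K\eps}\Big)\frac{\|a\|_\partial^2}{|\partial\Omega|}.
\end{align*}
Moreover, $\tau_{0,1}(Rw)=R^n\tau_{0,1}(w)$ exceeds $\lambda\rho R^{n-2}$ for large $R$. Hence \eqref{sandwich} and \eqref{relax} give
\[
S_k(p,R)\ge\lambda\rho R^{n-2}\big(1-\gamma^2\eps-O(\eps^2)\big).
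\]

It remains to make $\gamma$ arbitrarily close to $\omega_q$. For $n\ge3$ we have $\gamma=\|Y\|_2$, and Lemma \ref{lem:dual} applies. For $n=2$ we have $\frac1{q'}=\frac12+\frac1p$. Take
\[
w=\frac{v_N}{\|v_N\|_p},\qquad v_N=\big(\min\{|Y|,N\}+N^{-1}\big)^{q'/p},\qquad N\ge1.
\]
Since $2-2q'/p=q'$, we have $|Y|^2v_N^{-2}\le|Y|^{q'}+|Y|^2$. By dominated convergence, as $N\to\infty$,
\[
\gamma^2=\|v_N\|_p^2\,\av{|Y|^2v_N^{-2}}\longrightarrow\av{|Y|^{q'}}^{1+2/p}=\|Y\|_{q'}^2 .
\]
Lemma \ref{lem:dual} now completes the proof of \eqref{twoterm}. Finally, a larger constant in place of $\omega_q$ in \eqref{stab} would contradict \eqref{twoterm}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB} G. Bouchitt\'e and G. Buttazzo, \emph{Characterization of optimal shapes and masses through Monge--Kantorovich equation}, J. Eur. Math. Soc. 3 (2001), 139--168.

\bibitem{BCGG} J. Brisson, B. Colbois, A. Girouard and K. Gittins, \emph{Upper bounds for the Steklov eigenvalues of warped products}, arXiv:2512.15416 (2025).

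\bibitem{BCGGL} J. Brisson, B. Colbois, A. Girouard, K. Gittins and J. Lagac\'e-Taylor, \emph{Sharp upper bounds for Steklov eigenvalues on warped products}, arXiv:2610.13738 (2026).

\bibitem{CSP} D. Cioranescu and J. Saint Jean Paulin, \emph{Homogenization of Reticulated Structures}, Springer, 1999.

\bibitem{CEG} B. Colbois, A. El Soufi and A. Girouard, \emph{Compact manifolds with fixed boundary and large Steklov eigenvalues}, Proc. Amer. Math. Soc. 147 (2019), 3813--3827.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 599--615.

\bibitem{GP} A. Girouard and P. Polymerakis, \emph{Large Steklov eigenvalues under volume constraints}, arXiv:2403.08925 (2024).

\bibitem{Ja} P. Jammes, \emph{Prescription du spectre de Steklov dans une classe conforme}, Anal. PDE 7 (2014), 529--550.

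\bibitem{Mo} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. 123 (1994), 368--421.

\end{thebibliography}

\end{document}
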